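\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tb}{\bar\tau}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}

\begin{document}
\title{The process {\boldmath $gg\to W_LW_L$} as a two-loop probe of the EWSB dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the two-loop correction that the electroweak symmetry breaking (EWSB) sector induces in $gg\to W_L^+W_L^-$. We work at leading power in the high energy limit, for arbitrary CP-conserving Higgs couplings in the lowest-order chiral Lagrangian, and obtain all gluon helicity amplitudes in closed form. The known one-loop signal grows like $\ln^2s$ and measures only the product of the $ht\bar t$ and $hWW$ couplings. The new term grows like $s\ln^3s$ and depends on the strength of $WW$ scattering itself. For opposite gluon helicities it is finite, and it obeys a lower bound that is positive whenever elastic $WW$ scattering grows with energy, whatever the top-quark couplings.
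\end{abstract}

\maketitle

A central task left to the LHC is to find out whether the Higgs boson accounts for all of EWSB. This Letter concerns one of the processes that can address the question, the production of two longitudinal $W$ bosons in gluon fusion at the TeV scale. We determine how its amplitude depends on the interaction between the produced bosons.

Let $a$ and $c$ be the $hWW$ and $ht\bar t$ couplings in units of their Standard Model (SM) values. Vector boson scattering contains a term $(1-a^2)s/v^2$, where $v=246\GeV$. It stays weak in the SM, and eventually becomes strong in composite Higgs and Higgsless theories. Gluon fusion was considered early on as a second window on these theories \cite{BC}. Accomando \cite{Acc} analysed the leptonic $WW$ channel at one loop, and found that the SM with and without a Higgs boson differ by two or more standard deviations with $100\,\mathrm{fb}^{-1}$. The effect comes from an uncancelled $\ln^2(s/m_t^2)$ in the top--bottom loop. She concluded that the channel tests whether the gauge bosons interact weakly or strongly.

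The one-loop amplitudes were obtained in Refs.~\cite{LO}, and their use for anomalous Higgs couplings was developed in Ref.~\cite{AGPS}. Two-loop QCD corrections are available for light quarks \cite{CMRT} and for the third generation \cite{BHW}, recently also through high energy and forward expansions \cite{CRSS}. Less is known about the next order in the EWSB couplings. For $Z_LZ_L$, Buchalla and Pandler \cite{BP} classified the contributions and estimated those of local operators and running couplings (see also Ref.~\cite{AEKS}). They did not compute the two-loop graphs. Two ingredients of those graphs are known: the one-loop amplitude for $W_LW_L\to t\bar t$ \cite{CDDL}, and the two-loop running of the Higgs--gluon operator at first order in dimension-six coefficients \cite{RGE}.

This leaves a gap in the argument of Ref.~\cite{Acc}. At lowest electroweak order, and to all orders in QCD, the Higgs boson enters only through an $s$-channel exchange proportional to $ac$. A theory with $c=1/a$ thus has the SM amplitude above the Higgs resonance, however strong its $WW$ scattering. Here we close the gap by computing the complete part of the two-loop graphs that grows like $s$. To our knowledge it has not been obtained before. The results are Eqs.~(\ref{respp}) and (\ref{respm}), and the bound (\ref{bound}).

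We first fix the setup. By the equivalence theorem \cite{ET}, we replace $W_L^\pm$ by the Goldstone bosons $\pi^\pm$ and switch off the electroweak gauge couplings. The bottom quark is massless. Besides QCD, the Lagrangian is
\begin{gather}
\mathcal L=\tfrac12(\partial h)^2+\tfrac12\hat v(h)^2\,\partial_\mu n\cdot\partial^\mu n-V(h)-\left(\bar Q_LMt_R+\mathrm{h.c.}\right),\qquad M=\hat m(h)\,n,\label{lag}\\
\hat v^2=v^2+2avh+bh^2+\dots,\qquad \hat m=m_t\left(1+c\,h/v+c_2\,h^2/v^2+\dots\right).\nonumber
\end{gather}
Here $n$ is a complex doublet of unit length, $X\cdot Y=\mathrm{Re}\,X^\dagger Y$ for doublets, and all couplings are real. The SM has $a=b=c=1$ and $c_2=0$. The no-Higgs scenario of Ref.~\cite{Acc} has $a=b=c=c_2=0$. Further operators, including $hG_{\mu\nu}G^{\mu\nu}$, are introduced only where they are needed as counterterms.

For the process $g(p_1)g(p_2)\to\pi(k)\pi(k')$ we define
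\begin{equation}
q=p_1+p_2,\quad s=q^2,\quad \tau=-\frac ts=-\frac{(k-p_1)^2}{s},\quad z=\frac{s}{16\pi^2v^2},\quad
\mathcal M=\frac{\alpha_sm_t^2}{\pi v^2}\,\cA ,
\end{equation}
omitting the colour Kronecker delta. A bar on a variable means $\bar x=1-x$. We write $P=xp_1+yp_2$, and $\av{\dots}$ is the integral over $0<x,y<1$. At each loop order we keep the leading power of $s$ at fixed angle, with all its logarithms.

Power counting selects the relevant graphs. At two loops $\mathcal M$ is proportional to $1/v^4$. Each Yukawa vertex or mass insertion carries a factor $m_t$, and each quark loop needs an even number of them. The leading term, $m_t^2s/v^4$, therefore comes from a single quark loop with exactly two factors of $M$ and with no vertex from the potential. Mass singularities do not alter this counting, because at fixed angle they are at most logarithmic, and regions with soft quarks, soft scalars or collinear pairs are power suppressed \cite{IR}. Such regions compete only in the triangle with one Yukawa vertex, whose hard region also needs a mass insertion. In the other graphs all propagators can be taken massless.

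We start with equal gluon helicities. Bose symmetry makes $\cA_{++}$ even under $k\leftrightarrow k'$, and CP then gives $\cA_{++}=\cA_{--}$. The parity-odd part of the quark loop thus drops out, and the final state can be replaced by $\pi^1\pi^1$. At second order in $M$ the quark loop does not distinguish the four real components of the doublet. It contributes $(\alpha_s/2\pi)\,M(k)\cdot M(k')\,K(k,k')$ to the effective action, where, for arbitrary $k^2$ and $k'^2$,
\begin{equation}
K(k,k')=1-\frac{k^2+k'^2}{2}\av{\frac1{(k-P)^2}} .\label{kernel}
\end{equation}
This is the massless limit of the form factor $sF_\Box/4m_Q^2$ for two scalars of unequal mass, given in Appendix A1 of Ref.~\cite{PSZ}. That limit reads $1+(k^2+k'^2)X/4s$, where $X$ is the combination of four triangles and a box that equals $2s$ times the six-dimensional box \cite{BDK}. Combining the two propagators adjacent to each gluon shows that the six-dimensional box is $-\langle(k-P)^{-2}\rangle$. When one factor of $M$ is the vacuum value, $K$ is replaced by the triangle form factor \cite{PSZ}, whose high energy limit is
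\begin{equation}
f=1-\tfrac14\left[\ln(s/m_t^2)-i\pi\right]^2 .
\end{equation}

We treat the scalars with the covariant background field method \cite{geo}. Greek field indices run over $h,1,2,3$ and Latin ones over $1,2,3$, in an orthonormal frame. Indices on $M$ denote covariant derivatives. If $n_i$ are unit vectors tangent to the sphere at $n$, then
\begin{equation}
M_h=\hat m'n,\quad M_i=\frac{\hat m}{\hat v}\,n_i,\quad M_{hh}=\hat m''n,\quad
M_{hi}=\Big(\frac{\hat m}{\hat v}\Big)'n_i,\quad
M_{ij}=\delta_{ij}\Big(\frac{\hat m'\hat v'}{\hat v}-\frac{\hat m}{\hat v^2}\Big)n .\label{derivs}
\end{equation}
At $h=0$ the coefficients in the last three expressions are $2c_2$, $c-a$ and $ac-1$, in units of $m_t/v^2$. The sectional curvatures of the field space are $-\hat v''/\hat v$ and $(1-\hat v'^2)/\hat v^2$, so that
\begin{equation}
\cR_{\alpha\beta}\equiv R_{\alpha1\beta1}=v^{-2}\,\mathrm{diag}\left(a^2-b,\;0,\;1-a^2,\;1-a^2\right).\label{curv}
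\end{equation}
In normal coordinates there is no cubic derivative vertex. Since $K=1$ on shell, we recover the known one-loop result \cite{BP},
\begin{equation}
\cA^{(1)}_{++}=\frac{v^2}{m_t^2}\left(M_1\cdot M_1+f\,M\cdot M_{11}\right)=1+(ac-1)f .
\end{equation}

At the next order we need the fluctuation $\chi$ around the background $\pi$:
\begin{gather}
\mathcal L_\chi=\tfrac12(D\chi)^2-\tfrac12R_{\alpha i\beta j}\,\partial_\mu\pi^i\partial^\mu\pi^j\chi^\alpha\chi^\beta,\qquad
\delta M=\chi^\alpha N_\alpha+\tfrac12\chi^\alpha\chi^\beta M_{\alpha\beta},\nonumber\\
N_\alpha=M_\alpha+\pi^iM_{i\alpha}+\tfrac12\pi^i\pi^j\nabla_i\nabla_jM_\alpha+\dots
\end{gather}
The connection in $D\chi$ gives a vertex proportional to $(k-k')^\mu$. It multiplies a vector built from the gluons, which Bose symmetry forces to lie along $q^\mu$, and the product vanishes. Massless tadpoles vanish as well. The curvature vertex is $s\cR_{\alpha\beta}$. Three classes of graphs remain:
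\begin{itemize}
\item[(a)] two scalars leave the same Yukawa vertex and rescatter into the final pair;
\item[(b)] two scalars leave different Yukawa vertices and rescatter into the final pair;
\item[(c)] one scalar joins two Yukawa vertices, which also emit the final pair.
\end{itemize}
To express their couplings, let $\rho=M_\alpha\cdot M_\alpha=\hat m'^2+3\hat m^2/\hat v^2$, for which $\nabla_1\nabla_1\rho=\rho'\hat v'/\hat v$. Equations (\ref{derivs}) and (\ref{curv}) give, in units of $m_t^2/v^4$,
\begin{align}
w_1&=\tfrac12\cR_{\alpha\beta}\,M\cdot M_{\alpha\beta}=(1-a^2)(ac-1)+(a^2-b)c_2,\nonumber\\
w_2&=\cR_{\alpha\beta}\,M_\alpha\cdot M_\beta=2(1-a^2)+(a^2-b)c^2,\nonumber\\
w_3&=\tfrac18\nabla_1\nabla_1\rho=\tfrac14a\left[2cc_2+3(c-a)\right],\nonumber\\
\sigma&=M_{1\alpha}\cdot M_{1\alpha}=(ac-1)^2+(c-a)^2 .\label{coef}
\end{align}

Let $\int_l=\int d^4l/(i\pi^2)$. We continue the scalar loop to $4-2\epsilon$ dimensions, keeping Eq.~(\ref{kernel}) as it stands. The massless bubble is $B_0(p^2)=1/\epsilon+2-\ln(-p^2/\mu^2-i0)$. One curvature insertion gives $\chi^\alpha\chi^\beta$ the expectation value $s\cR_{\alpha\beta}B_0(s)/16\pi^2$, and hence
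\begin{equation}
\cA^{(a)}=z\,w_1f\,B_0(s).
\end{equation}
The subgraph here is the one computed in Ref.~\cite{CDDL}. In class (b), the factors $k^2$ and $k'^2$ of the kernel each cancel a scalar propagator. Using $P^2=xys$ and the symmetry $P\to q-P$, we find
\begin{equation}
\cA^{(b)}=\frac{zw_2}2\int_l\frac{K(l,q-l)}{l^2(q-l)^2}
=\frac{zw_2}2\av{B_0(s)-B_0(xys)}=\frac{zw_2}2\av{\ln xy}=-zw_2 .
\end{equation}
This term is real: its two-scalar cut cancels against the cuts through $q\bar q\chi$. Multiplying the whole one-loop amplitude by a rescattering factor would therefore give the wrong answer.

For class (c) we use $\int_l(l+k)^2/[l^2(l+k-P)^2]=k\cdot P\,B_0((k-P)^2)$. For any $k+k'=q$ it gives
\begin{equation}
S(k,k')\equiv\int_l\frac{K(k+l,k'-l)}{l^2}=-\frac12\av{k\cdot P\,B_0\big((k-P)^2\big)+(k\to k')}.
\end{equation}
The final bosons leave either the same vertex or different ones. In the second case $2k\cdot P=s(\tau x+\tb y)$ and $(k-P)^2=-sd$, with $d=\tau x\bar y+\tb\bar xy$. The two cases give
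\begin{equation}
S(q,0)=-\frac s4\Big[B_0(s)+\frac52\Big],\qquad
S(k,k')=-\frac s4\big[B_0(s)-i\pi+g(\tau)\big],
\end{equation}
where $5/2=-2\av{x\ln\bar x\bar y}$ and $g=-2\av{(\tau x+\tb y)\ln d}$. Their weights are $M_\alpha\cdot\nabla_1\nabla_1M_\alpha=4w_3-\sigma$ and $\sigma$, respectively. The scalar propagator supplies a factor $-1/16\pi^2$, so that
\begin{equation}
\cA^{(c)}=z\,w_3\Big[B_0(s)+\frac52\Big]+\frac{z\sigma}4\Big[g(\tau)-\frac52-i\pi\Big].
\end{equation}

All the parameter integrals we need follow from the on-shell six-dimensional box. For $\Delta=Ax\bar y+B\bar xy$ and $\ell=\ln A-\ln B$,
\begin{gather}
\av{\frac1\Delta}=\frac{\ell^2+\pi^2}{2(A+B)},\qquad
\av{\frac x\Delta}=\frac{\ell+B\av{1/\Delta}}{A+B},\qquad
\av{\ln\Delta}=\frac{A\ln A+B\ln B+AB\av{1/\Delta}}{A+B}-2,\nonumber\\
\av{\frac{x\bar y}\Delta}=\frac1{A+B}+\frac{2B\ell+B(B-A)\av{1/\Delta}}{(A+B)^2}.\label{ints}
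\end{gather}
The first formula is the box itself. The second and third come from integrating $\partial_y\ln\Delta$ and $\partial_y(\partial_x\Delta\,\ln\Delta)$, using $\partial_x\Delta\,\partial_y\Delta=AB-(A+B)\Delta$. The last is $\partial_A\av{\ln\Delta}$.

The symmetry $(x,y)\to(\bar y,\bar x)$ of $d$ gives $g=-\av{\ln d}-(\tau-\tb)\av{(2x-1)\ln d}$. An integration by parts turns the last average into $\tau\av{x\bar y/d}-1/2$. With $E=\ln^2(\tau/\tb)+\pi^2$, we obtain
\begin{equation}
g(\tau)=\frac32+2\tau\tb-\tau\ln\tau-\tb\ln\tb-2\tau\tb(\tau-\tb)\ln\frac\tau\tb-2\tau^2\tb^2E .\label{g}
\end{equation}

We turn to opposite helicities. The gluons now carry two units of angular momentum along the beam. A vertex that emits both final bosons produces them with $J\le1$, so only class (c) with emission from different vertices survives. We compute it directly, keeping its parity-odd part.

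Set $s=1$. Write each four-vector as a $2\times2$ matrix whose determinant is its square, and denote the adjugate by a tilde. Both gluons have the same polarization vector $e$, and up to its normalization
\begin{equation}
p_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
p_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
k=\begin{pmatrix}\tb&\kappa\\\kappa&\tau\end{pmatrix},\quad \kappa^2=\tau\tb .
\end{equation}
We call this configuration $+-$, with $k$ emitted by $M$ and $k'$ by $M^\dagger$. The configuration $-+$ follows from $\tau\leftrightarrow\tb$. A chiral trace is a trace of alternating matrices and adjugates, and $eYe=Y_{21}e$ for any matrix $Y$. Since $e^2=0$, the quark loop is finite and can be evaluated in four dimensions. Charge conjugation pairs its six graphs, which leaves three.

In the first graph one gluon attaches to each quark line. With $l'=l+p_1-k$, the numerator is $-[l(\tilde l'+\tilde p_2)]_{21}[\tilde l'(l+p_1)]_{21}$. We combine the propagators on the two lines into $(l+\bar xp_1)^2$ and $(l'+yp_2)^2$, join these with a parameter $\lambda$, and put $l+\bar xp_1=r+\lambda(k-P)$. The terms that survive the angular average are $-k_{21}^2(r_{11}r_{22}+x\bar y\lambda\bar\lambda)$. The graph is thus
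\begin{equation}
I_0=-k_{21}^2\av{\frac1D+\frac{x\bar y}{D^2}},\qquad D=(k-P)^2,\label{I0}
\end{equation}
which also holds for off-shell $k$.

In the other two graphs one line carries the momenta $l$, $l+p_j$ and $l+q$, with $j=1,2$. The second line carries $l'=l+k'$. Writing $l=l'-k'$ and $l+q=l'+k$, the numerator becomes
\begin{equation}
\mathcal N=l_{21}\big[l\,\tilde l'(l+q)\big]_{21}
=l_{21}\left[l'^2(l_{21}+\kappa)-\kappa^2l_{12}+\tb^2l_{21}-\tb\kappa(l_{11}-l_{22})\right].
\end{equation}
We give the line $l'$ an arbitrary power $\nu$, and assign the Feynman parameters $\lambda\bar y$, $\lambda y$, $\bar\lambda x$, $\bar\lambda\bar x$ to $l'$, $l$, $l+p_j$, $l+q$. The Jacobian is $\lambda\bar\lambda$, and the denominator is $\lambda\bar\lambda V_j-r^2$, where
\begin{equation}
V_1=\tb x\bar y-\bar xy-i0,\qquad V_2=\tau x\bar y-\bar xy-i0 .
\end{equation}
The first term of $\mathcal N$ lowers $\nu$ by one and leaves $\kappa^2\lambda\bar y(1+\lambda\bar y)$. The rest leaves $-\kappa^2(r_{12}r_{21}\mp\tb\lambda\bar\lambda x\bar y)$, with the upper sign for $j=1$. Integration over $r$ and $\lambda$ gives
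\begin{equation}
I_j(\nu)\equiv\int_l\frac{\mathcal N\,(-l'^2)^{-\nu}}{l^2(l+p_j)^2(l+q)^2}
=\frac{\kappa^2}{2-\nu}\av{\frac{\bar y^{\nu-1}}{V_j^\nu}\left[\nu-\frac{1-\nu}{3-\nu}\,\bar y\mp\frac{\nu\tb x\bar y}{V_j}\right]}.\label{Ij}
\end{equation}

Define $\ell_\tau=\ln\tau+i\pi$ and $E_\tau=\ell_\tau^2+\pi^2$, and likewise for $\tb$. The first formula in Eq.~(\ref{ints}) and its derivative with respect to $A$ give $I_0=\tb\ln(\tau/\tb)$ on shell, and the one-loop sum is
\begin{equation}
T(\tau)=I_0-I_1(1)-I_2(1)=\frac{\tb}{2\tau}E_{\tb} .
\end{equation}
The known $Z_LZ_L$ amplitude, Eq.~(28) of Ref.~\cite{BP}, is $[T(\tau)+T(\tb)]/2$ up to an overall sign convention. This normalizes the quark loop to $(\alpha_s/2\pi)M^\dagger(k')M(k)\,T$, and for charged bosons $\cA^{(1)}_{+-}=T(\tau)$.

The two-loop function is $U=\int_lT(k+l)/l^2$. We regulate it by $1/l^2\to-(-l^2)^{-1-\nu}$, which preserves gauge invariance because the scalar is colourless. The scalar loop then consists of bubble integrals. With $c_\nu^{-1}=\nu(1-\nu)(2-\nu)$, it amounts to the replacements
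\begin{equation}
\frac{\tilde l'}{l'^2}\to\frac{c_\nu\,\tilde l'}{(-l'^2)^{\nu}},\qquad
\frac{k_{21}^2}{D}\to\frac{2c_\nu}{3-\nu}\frac{k_{21}^2}{(-D)^{\nu}},\qquad
\frac{k_{21}^2}{D^2}\to\frac{k_{21}^2}{2D}+O(\nu).
\end{equation}
Therefore
\begin{equation}
U=\lim_{\nu\to0}c_\nu\left[I_1(\nu)+I_2(\nu)-\frac{2\kappa^2}{3-\nu}\av{d^{-\nu}}\right]+\frac{\kappa^2}2\av{\frac{x\bar y}d}.
\end{equation}
In Eq.~(\ref{Ij}) the endpoint $\bar y=0$ gives $\nu\langle\bar y^{\nu-1}V_j^{-\nu}\rangle=1+\nu(1+i\pi)+O(\nu^2)$, so that
\begin{equation}
\frac{I_j(\nu)}{\kappa^2}=\frac13+\nu\av{\frac{17}{18}+\frac{i\pi}2+\frac{\ln V_j}6\mp\frac{\tb x}{2V_j}}+O(\nu^2).
\end{equation}
The pole in $\nu$ cancels, and we are left with
\begin{equation}
\frac U{\tau\tb}=\frac56+\frac{i\pi}2+\av{\frac{\ln V_1+\ln V_2}{12}+\frac{\ln d}3-\frac{\tb x}{4V_1}+\frac{\tb x}{4V_2}+\frac{x\bar y}{2d}} .
\end{equation}
Equation (\ref{ints}), with $B=-1$ and $\ln B=-i\pi$ for the $V_j$, yields
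\begin{align}
U(\tau)={}&\frac{\tau\tb}3+\frac{\tb^2(1-4\tau)}6\,\ell_{\tb}+\frac{\tau(4\tb-1)(1+2\tb)}{12}\,\ell_\tau\nonumber\\
&+\frac{\tb^2}{12\tau}\,E_{\tb}-\frac{\tau(1+2\tb)}{24\tb}\,E_\tau+\frac{\tau\tb^2(4\tb-1)}{12}\,E .\label{U}
\end{align}
The weights follow from the part of $N_\alpha$ linear in $\pi$. Higgs exchange involves $(c-a)\pi^in_i$, which has the same charge structure as the one-loop vertex. Goldstone exchange involves $(ac-1)\pi^in$, which is symmetric in $\pi^+$ and $\pi^-$.

We can now assemble the amplitudes. The pole of class (a) is removed by the counterterm $\bar Q_Lnt_R\,\partial_\mu n\cdot\partial^\mu n+\mathrm{h.c.}$, and that of class (c) by $hG_{\mu\nu}G^{\mu\nu}$. Their finite parts add $zfC_1$ and $zaC_2$, with $C_1$ and $C_2$ real. With $\bar B_0=2-\ln(s/\mu^2)+i\pi$, the result through two loops is
\begin{align}
\cA_{++}={}&1+(ac-1)f\nonumber\\
&+z\left\{f\left(w_1\bar B_0+C_1\right)-w_2+w_3\Big(\bar B_0+\frac52\Big)+aC_2+\frac\sigma4\Big[g(\tau)-\frac52-i\pi\Big]\right\},\label{respp}\\
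\cA_{+-}={}&T(\tau)-z\left\{(c-a)^2\,U(\tau)+\frac{(ac-1)^2}2\big[U(\tau)+U(\tb)\big]\right\}.\label{respm}
\end{align}
The coefficients are given in Eq.~(\ref{coef}), and the functions $g$ and $U$ in Eqs.~(\ref{g}) and (\ref{U}).

A different regulator changes class (a) by a shift of $C_1$. It changes class (c) by the local operators left when the scalar line shrinks to a point, and these are of three kinds. Field-dependent quark kinetic terms vanish at this order by the equations of motion. Current operators drop out by the CP and Bose symmetry arguments used above. The operator $\rho\,G_{\mu\nu}G^{\mu\nu}$ shifts $C_2$. For $a\ne0$ the real constants in the braces of Eq.~(\ref{respp}) can be absorbed in $C_2$, whereas for $a=0$ they are physical.

The result passes the following checks.
\begin{itemize}
\item All four coefficients in Eq.~(\ref{coef}) vanish in the SM.

\item $S(q,0)$ and $S(k,k')$ have the same pole, so the divergence is local. An operator $C\,G_{\mu\nu}G^{\mu\nu}$ contributes $2sC$ to $\mathcal M$, and hence $dC/d\ln\mu=-g_s^2\rho/[2(16\pi^2)^2]$. The SM value $\rho=2y_t^2$ reproduces the term $-2y_t^2g_s^3/(16\pi^2)^2$ of the QCD beta function \cite{MV}.

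\item With the dimension-six coefficients $C_{H\Box}$ and $C_{tH}$, one has $\rho=2y_t^2+(2y_t^2C_{H\Box}-6y_tC_{tH})H^\dagger H$. This gives $dC_{HG}/d\ln\mu=g_s^2(3y_tC_{tH}-y_t^2C_{H\Box})/(16\pi^2)^2$, in agreement with Ref.~\cite{RGE}.

\item On the two-quark cut, $U$ follows from $T$ by the replacement $1/l'^2\to-\frac12\ln(-l'^2)$, which multiplies each partial wave by $-1/[2(J-1)(J+2)]$. Equivalently, $\varphi=\mathrm{Im}\,U/(\tau\tb)$ must satisfy $\tau\tb\varphi''+3(\tb-\tau)\varphi'-4\varphi=\mathrm{Im}\,T/(2\tau\tb)$. Equation (\ref{U}) does so. It also vanishes at $\tau=0$ and $\tau=1$, as angular momentum requires.
\end{itemize}

We return to the question of weak versus strong dynamics. At a scattering angle of $90^\circ$, the two-loop term of Eq.~(\ref{respm}) is $-z\sigma U(1/2)$, where
\begin{equation}
U(\tfrac12)=\frac1{12}+\frac{\pi^2}{96}-\frac{\ln2+\ln^22}{24}+\frac{i\pi(1+2\ln2)}{24}\simeq0.137+0.312\,i .
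\end{equation}
Moreover $(1+a^2)\sigma=(1-a^2)^2+[(1+a^2)c-2a]^2$. At leading power it follows that
\begin{equation}
\left|\cA_{+-}-\cA_{+-}^{\rm SM}\right|_{90^\circ}\;\ge\;0.34\,\frac{(1-a^2)^2}{1+a^2}\,\frac s{16\pi^2v^2}\label{bound}
\end{equation}
for all values of $b$, $c$, $c_2$, $C_1$ and $C_2$. Within the theory (\ref{lag}), growth of the elastic $WW$ amplitude thus forces growth of $gg\to W_LW_L$. This includes the line $c=1/a$, where the one-loop signal is absent. On that line the equal-helicity amplitude also has a term $s\ln s$, with $w_3=[2c_2+3(1-a^2)]/4$.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\sqrt s$ (TeV) & $\cA^{(1)}_{++}$ & $\cA^{(2)}_{++}$ ($\Lambda=4\pi v$) & $\delta$ ($\Lambda=4\pi v$) & $\delta$ ($\Lambda=2\pi v$)\\
\hline
0.8 & $-0.12-4.81\,i$ & $0.66-1.16\,i$ & 40\% & 24\%\\
1.0 & $\phantom{-}0.61-5.51\,i$ & $1.48-1.51\,i$ & 52\% & 28\%\\
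1.2 & $\phantom{-}1.28-6.08\,i$ & $2.62-1.72\,i$ & 64\% & 28\%\\
\hline
\end{tabular}
\caption{One- and two-loop terms in the no-Higgs scenario at $90^\circ$, for $m_t=173\GeV$. The relative change of the helicity-summed $W_LW_L$ rate is $\delta=2\sum\mathrm{Re}(\cA^{(1)*}\cA^{(2)})/\sum|\cA^{(1)}|^2$. The entries are direct substitutions in the leading-power formulae.}
\label{tab}
\end{table}

Two benchmarks indicate the size of the correction. In the no-Higgs scenario $w_1=-1$, $w_2=2$, $w_3=0$ and $\sigma=1$. Trading $C_1$ for a scale $\Lambda$, we have
\begin{equation}
\cA_{++}=1-f-z\left[f\Big(\ln\frac{\Lambda^2}{s}+i\pi\Big)+\frac{21}8+\frac{i\pi}4-\frac{g(\tau)}4\right].
\end{equation}
Table~\ref{tab} shows that near $1\TeV$ the longitudinal rate behind the signal of Ref.~\cite{Acc} changes by tens of percent. Mass corrections are not negligible at these energies, so the numbers are only indicative.

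The second benchmark is the composite Higgs model of Ref.~\cite{CDP}. To first order in its parameter $\xi$, it has $a=1-\xi/2$, $b=1-2\xi$, $c=1-3\xi/2$ and $c_2=-2\xi$. Setting $C_1=0$ and absorbing the remaining constants in a scale $\Lambda$ gives
\begin{equation}
\cA_{++}=1-2\xi f-\frac74\,\xi z\Big(\ln\frac{\Lambda^2}s+i\pi\Big).
\end{equation}
At this order the logarithm is the one implied by Ref.~\cite{RGE}. For $\sqrt s=2\TeV$ and $\Lambda=10\TeV$, the real parts of the one- and two-loop deviations are $5.0\,\xi$ and $-2.4\,\xi$. Their ratio does not decrease as the couplings approach their SM values.

In summary, we have obtained in closed form the leading high energy behaviour of $gg\to W_LW_L$ at two loops in the EWSB sector. The double-logarithmic signal acquires a correction that grows like a power of the energy, and no choice of top-quark couplings in Eq.~(\ref{lag}) can hide a growing $WW$ amplitude from it. These are statements about partonic amplitudes below the cutoff of the effective theory. Other higher-order operators would add their own terms, and the bound (\ref{bound}) is numerically small for $a$ close to one. We have not assessed the significance attainable at the LHC, which requires mass corrections, parton distributions, decays and backgrounds.

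\end{document}
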